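\documentclass[11pt,a4paper]{article}

\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[margin=2.35cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage{cite}
\usepackage[hidelinks]{hyperref}
\setlist{itemsep=2pt,topsep=4pt}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem*{conjecture*}{Conjecture}
\numberwithin{equation}{section}

\newcommand{\gpr}{\gamma_{\mathrm{pr}}}
\newcommand{\BB}{\mathcal B}

\title{Paired Domination in Graphs with No Vertex\\ of Degree Three on a 5-Cycle}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The paired domination number $\gpr(G)$ is the least number of vertices
covered by a matching whose ends dominate $G$. We prove that
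$\gpr(G)\le2\lfloor n/4\rfloor$ for every graph $G$ of order $n$ and minimum
degree at least three in which no vertex of degree three lies on a
$5$-cycle. In particular, the best possible bound for minimum degree at
least four is $n/2$. This settles two conjectures of Bujt\'as and Henning,
who had proved the bound $10n/17$. The theorem also extends the recent bound
of Lu and Wu from cubic bipartite graphs to all graphs of minimum degree at
least three without $5$-cycles. The proof uses an extremal packing of claws
and $4$-cycles and a matching in an auxiliary multigraph. Equality holds for
arbitrarily large connected graphs.
\end{abstract}

\section{Introduction}\label{sec:intro}

A set $D$ of vertices \emph{dominates} a graph $G$ if each vertex of $G$
belongs to $D$ or is adjacent to a member of $D$. If, in addition, $G[D]$
has a perfect matching, then $D$ is a \emph{paired dominating set}. The
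\emph{paired domination number} $\gpr(G)$ is the least size of such a set.
The parameter goes back to Haynes and Slater~\cite{HS}; see~\cite{DH,DHH}
for surveys.

A basic problem, posed by Henning (see~\cite[Problem~1]{BH}), asks for the
supremum $c_k$ of $\gpr(G)/|V(G)|$ over the connected graphs of minimum
degree at least $k$. For $k=2$, the bound $2n/3$ holds for connected graphs
of order $n\ge6$ and is sharp~\cite{HS,HuS}. For $k=3$, Henning,
Pil\'sniak and Tumidajewicz~\cite{HPT} proved the bound $0.635n$. Goddard
and Henning~\cite{GH} conjectured that $4n/7$ is valid except for the
Petersen graph. This was proved for regular graphs of degree at least four
by Lu, Wang and Wang~\cite{LWW}, and for cubic graphs by Sheng and
Lu~\cite{SL}. For $k=4$, Bujt\'as and Henning~\cite{BH} showed that
$1/2\le c_4\le10/17$.

The value $n/2$ is of special interest, since every graph of minimum degree
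at least three satisfies this bound for two weaker parameters, the total
domination number~\cite{Arch,CM,Tuza} and the semipaired domination
number~\cite{HH}. For paired domination, Favaron and Henning~\cite{FH}
proved it for claw-free cubic graphs. Desormeaux and Henning~\cite{DH}
conjectured it for cubic bipartite graphs, and Lu and Wu~\cite{LW} recently
proved their conjecture. Bujt\'as and Henning~\cite{BH} proposed the next
two steps.

\begin{conjecture*}[Bujt\'as--Henning]
Let $G$ be a graph of order $n$.
\begin{enumerate}[label=\textnormal{(\alph*)}]
\item If $G$ has minimum degree at least four, then $\gpr(G)\le4n/7$.
\item If $G$ is bipartite and $4$-regular, then $\gpr(G)\le n/2$.
\end{enumerate}
\end{conjecture*}

We show that the bound $n/2$ needs neither regularity nor bipartiteness. For
minimum degree at least three, it can fail only if some $5$-cycle passes
through a vertex of degree three.

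\begin{theorem}\label{thm:main}
Let $G$ be a graph of order $n$ and minimum degree at least three. If no
vertex of degree three lies on a $5$-cycle, then
\[
 \gpr(G)\le2\left\lfloor\frac n4\right\rfloor .
\]
\end{theorem}

Two special cases should be singled out.

\begin{corollary}\label{cor:four}
Every graph $G$ of order $n$ and minimum degree at least four satisfies
$\gpr(G)\le2\lfloor n/4\rfloor$. Hence $c_4=1/2$, and both parts of the
Bujt\'as--Henning conjecture hold.
\end{corollary}

\begin{corollary}\label{cor:three}
Let $G$ be a graph of order $n$ and minimum degree at least three. If $G$
has no $5$-cycle, in particular if $G$ is bipartite or has girth at least
six, then $\gpr(G)\le2\lfloor n/4\rfloor$.
\end{corollary}

Corollary~\ref{cor:three} contains the theorem of Lu and Wu, which is not
used in our proof.

Both corollaries are sharp for arbitrarily large connected graphs. Let $J$
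be a graph with a root $z$ such that the ends of every edge fail to dominate
some vertex other than $z$. Take $k\ge4$ copies of $J$ and join one new
vertex to all the roots. Each edge of the resulting graph meets exactly one
copy, and a dominating matching needs two edges for each copy. Hence
$\gpr\ge4k$. If $J$ has eight vertices, this equals $2\lfloor n/4\rfloor$.
For Corollary~\ref{cor:three}, let $J$ be the cube. For
Corollary~\ref{cor:four}, let $J$ be the $4$-regular graph with vertices
$a_1,a_2,a_3,b_1,b_2,b_3,w,z$ and edges $a_ia_j$, $a_ib_j$ $(i\ne j)$,
$b_jw$, $b_jz$, $wz$. These five kinds of edges miss $w$, $b_i$, $a_j$,
$a_j$, $a_1$, respectively.

The condition on $5$-cycles cannot be dropped, since the Petersen graph has
$\gpr=6$. There are also large connected counterexamples. Let $J$ consist of
triangles $x_1x_2x_3$ and $y_1y_2y_3$, the edge $x_1y_1$, and a vertex
adjacent to $x_2,x_3,y_2,y_3$. With root $x_3$, the construction gives
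$\gpr\ge4(n-1)/7$.

We outline the proof. Take an extremal family of disjoint claws and
$4$-cycles. Each member is dominated by one of its edges, and there are
several choices for that edge. The uncovered vertices induce paths and
cycles. Such a component costs one edge for every four vertices, and one
more edge unless a few of its vertices are dominated from outside. We record
these needs and the available choices in a multigraph. After a greedy
reduction, the multigraph has a matching containing a quarter of its edges.
This saves exactly the required number of edges.

Some of the ingredients are familiar. The passage from edge sets to
matchings is the known equivalence between edge--vertex domination and
paired domination; see~\cite[Section~2.2]{LW}. Choosing a cover by a list of
extremal conditions is a standard device in domination, as in
Reed~\cite{Reed}. A greedy phase followed by a matching in a multigraph is
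the pattern of the transversal bound of Chv\'atal and McDiarmid~\cite{CM}.
Lu and Wu also test the constant vector $1/4$ against Edmonds' inequalities,
in a different multigraph. What is new here is the use of the free choices
inside claws and $4$-cycles, together with the exchange arguments that limit
the competition for each choice.

Section~\ref{sec:packing} introduces the packing and its exchanges.
Section~\ref{sec:demand} constructs and reduces the multigraph.
Section~\ref{sec:final} finds the matching and proves
Theorem~\ref{thm:main}.

\section{Preliminaries and exchanges}\label{sec:packing}

\subsection{Notation}

Graphs are finite and simple; multigraphs may have parallel edges but no
loops. Subgraphs, and in particular cycles, need not be induced. We write
$d_H(v)$ and $N_H[v]$ for the degree and the closed neighborhood of $v$ in
$H$, and $|H|$ for the order of $H$. A \emph{claw} is a copy of $K_{1,3}$. A
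single vertex is a path and is its own end. For an edge set $F$, let $V(F)$
be the set of ends of its edges. We say that $F$ dominates the vertices
dominated by $V(F)$.

\begin{lemma}\label{lem:edges}
If an edge set $F$ dominates a graph $G$, then $\gpr(G)\le2|F|$.
\end{lemma}

\begin{proof}
We may assume that $|F|$ is minimum and, subject to this, that $|V(F)|$ is
maximum. Suppose that $uv$ and $uw$ are distinct edges of $F$. If $w$ has a
neighbor $w'\notin V(F)$, replacing $uw$ by $ww'$ enlarges $V(F)$. Otherwise
$F-uw$ still dominates $G$. Hence $F$ is a matching.
\end{proof}

By Edmonds' theorem~\cite{Edmonds}, a nonnegative weighting of the edges of
a multigraph is a convex combination of matchings if the weight at each
vertex is at most $1$ and the weight inside each odd vertex set $S$ is at
most $(|S|-1)/2$. Giving every edge weight $1/4$ yields the following.

\begin{lemma}[Edmonds]\label{lem:edmonds}
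Let $\Gamma$ be a multigraph of maximum degree at most four in which every
odd vertex set $S$ spans at most $2(|S|-1)$ edges. Then $\Gamma$ has a
matching with at least $|E(\Gamma)|/4$ edges.
\end{lemma}

From now on, $G$ satisfies the hypotheses of Theorem~\ref{thm:main}.

\subsection{An extremal packing}

A \emph{block} is a claw or a $4$-cycle in $G$. A \emph{packing} is a family
of vertex-disjoint blocks, and its \emph{remainder} is the subgraph induced
by the uncovered vertices. If the packing has the largest possible number of
blocks, then its remainder contains no block. In particular, all components
of the remainder are paths and cycles.

Let $H$ be a disjoint union of paths and cycles. The \emph{residue}
$r(Q)\in\{0,1,2,3\}$ of a component $Q$ is $|Q|$ modulo four. The component
is \emph{defective} if $r(Q)\ne0$, and $s(H)$ is the number of defective
components. A \emph{tile} is a path on four vertices. The largest number of
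disjoint tiles in $H$ is $t(H)=\sum_Q\lfloor|Q|/4\rfloor$.

Fix a packing $\BB$, with remainder $R$, by the following rules in order of
priority.
\begin{enumerate}[label=\textnormal{(E\arabic*)},leftmargin=3em]
\item $|\BB|$ is maximum.
\item $t(R)$ is maximum.
\item The number of $4$-cycles in $\BB$ is maximum.
\item $s(R)$ is minimum.
\item The number of components of $R$ of residue two is minimum.
\item The number of cycle components of $R$ of residue three is minimum.
\end{enumerate}
The word \emph{component} refers to $R$ unless another graph is named. The
blocks of $\BB$ are called its claws and its $4$-cycles. We have
\begin{equation}\label{eq:order}
 n=4|\BB|+4t(R)+\sum_Q r(Q).
\end{equation}

\begin{definition}
A claw of $\BB$ has one \emph{slot}, the set of its three leaves. A
$4$-cycle of $\BB$ has two \emph{slots}, its two pairs of opposite vertices.
\end{definition}

Suppose that we select all claw centers and one vertex from every slot. Then
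the selected vertices of each block form an edge that dominates the block.
Call a vertex of $R$ \emph{secure} if it is adjacent to a claw center or to
both vertices of a slot of a $4$-cycle. A secure vertex is dominated by
every such selection.

Two vertices of the same slot have a common neighbor in their block. The
hypothesis on $5$-cycles therefore gives the following fact, which is the
only way in which that hypothesis is used.

\begin{lemma}\label{lem:five}
If two adjacent vertices of $R$ are adjacent to different vertices of one
slot, then both have degree at least four in $G$.
\end{lemma}

A set $Y\subseteq V(R)$ is \emph{spare} if $t(R-Y)=t(R)$, and a vertex $z$
is spare if $\{z\}$ is. The ends of a defective path and all vertices of a
defective cycle are spare. So is the second vertex of a path of residue two
or three.

\begin{lemma}\label{lem:spare}
No spare vertex is adjacent to two leaves of a claw of $\BB$. Hence a spare
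vertex $z$ that is not secure has its $d_G(z)-d_R(z)$ neighbors outside $R$
in pairwise different slots.
\end{lemma}

\begin{proof}
Otherwise the spare vertex, the two leaves and the center form a $4$-cycle.
Replacing the claw by this cycle does not decrease $t$, contrary to (E2) and
(E3).
\end{proof}

\subsection{Three exchanges}

Let $\sigma$ be a slot of a block $B\in\BB$, and let $p\in\sigma$. Each
operation below replaces $B$ by a claw. The new claw takes some vertices
from $R$ and releases some vertices of $B$ into the remainder.
\begin{description}
\item[Exchange I.] If $p$ has a neighbor $x$ with $d_R(x)=2$, use the claw
with center $x$ on $N_R[x]\cup\{p\}$. This releases $B-p$.
\item[Exchange II.] If $p$ has three neighbors in $R$, use them as the leaves
of a claw with center $p$. This releases $B-p$.
\item[Exchange III.] Use a claw with center $p$ whose leaves are the
neighbors of $p$ in $B$ and two neighbors in $R$ (if $B$ is a claw) or one
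neighbor in $R$ (if $B$ is a $4$-cycle). This releases $\sigma-p$.
\end{description}
We denote the new remainder by $R'$. The number of blocks does not change,
so $R'$ contains no block and $t(R')\le t(R)$. If $B$ is a claw, the number
of $4$-cycles does not change either.

The graph $B-p$ is a path on three vertices. The set $\sigma-p$ consists of
its ends if $B$ is a claw, and of its middle vertex if $B$ is a $4$-cycle.
Since $R'$ has maximum degree at most two, we obtain the next lemma.

\begin{lemma}\label{lem:degree}
Let $Y$ be the set of vertices taken from $R$, and let $q\in\sigma-p$. After
Exchange I or II, the vertex $q$ has at most one neighbor in $R-Y$ if $B$ is
a claw, and none if $B$ is a $4$-cycle. After Exchange III, it has at most
two.
\end{lemma}

\begin{lemma}\label{lem:heavy}
Let $Q$ be a defective component, and let $x\in V(Q)$ with $d_R(x)=2$.
Assume that $Q$ is a cycle or that $x$ is adjacent to an end of $Q$. Let $x$
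be adjacent to a vertex $p$ in a slot $\sigma$ of a block $B$.
\begin{enumerate}[label=\textnormal{(\roman*)}]
\item Suppose that $\sigma-p$ has a neighbor in a defective component
$P\ne Q$. Then $B$ is a claw, $P$ is a path, and every such neighbor is an
end of $P$. Moreover, $P$ is the only such component and $r(P)>r(Q)$.
\item If $Q$ is a cycle of residue three and $B$ is a claw, then after
Exchange I the path $B-p$ lies on a cycle component of $R'$.
\end{enumerate}
\end{lemma}

\begin{proof}
Apply Exchange I and put $X=N_R[x]$. Then $Q-X$ is empty or a path. Let $P'$
be the component of $R'$ containing $B-p$. All other components of $R'$ are
components of $R-X$.

(i) The first assertions follow from Lemma~\ref{lem:degree} and the bound on
the degrees in $R'$. An end of $P$ is spare and forms a tile with $B-p$, so
$t(R')\ge t(R-X)+1$. If $r(Q)=3$, then $t(R-X)=t(R)$, contrary to (E2).
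Hence $r(Q)\le2$. Now $Q-X$ has residue $r(Q)+1$, and so $t(R-X)=t(R)-1$ and
$s(R-X)=s(R)$. Thus $t(R')=t(R)$. By (E4), the component $P'$ is defective
and contains no defective component of $R-X$ other than $P$. Therefore
$r(P')=r(P)-1\ge1$. Finally, $r(P)=r(Q)=2$ would contradict (E5).

(ii) By (i), the component $P'$ consists of $B-p$ and components of $R-X$ of
residue zero. So it has residue three, and the quantities in (E1)--(E5) are
unchanged. By (E6), it is a cycle.
\end{proof}

\begin{lemma}\label{lem:toggle}
Let $p,q,q'$ be the leaves of a claw of $\BB$. Let $a,b,f,f'$ be distinct
ends of defective path components, with $pa,pb,qf,q'f'\in E(G)$. Apply
Exchange III at $p$ with $a$ and $b$, and suppose that $t(R')\ge t(R)$. Then
for every defective component $Q$, the graph $Q-\{a,b\}$ is nonempty and
lies in a defective component $Q'$ of $R'$. The map $Q\mapsto Q'$ is a
bijection onto the defective components of $R'$, and
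\begin{equation}\label{eq:toggle}
 r(Q')\equiv r(Q)-|V(Q)\cap\{a,b\}|+|V(Q)\cap\{f,f'\}|\pmod4 .
\end{equation}
\end{lemma}

\begin{proof}
Each graph $Q-\{a,b\}$ is connected or empty. Every defective component of
$R'$ contains a nonempty graph of this form with $Q$ defective, because the
released vertices $q$ and $q'$ are adjacent to $f$ and $f'$. Hence
$s(R')\le s(R)$. By (E2) and (E4), equality holds, and this forces the
bijection. It follows that $Q'$ contains $q$ exactly when $f\in V(Q)$, and
contains $q'$ exactly when $f'\in V(Q)$. Apart from these vertices and
$Q-\{a,b\}$, it consists of components of residue zero. This gives
\eqref{eq:toggle}.
\end{proof}

\subsection{Components of residue three}

We assign \emph{targets} to each component of residue three. The target of a
path $v_1\ldots v_m$ is $v_2$. The targets of a cycle $z_1\ldots z_m$ are
$z_1,z_2,z_3$. We show that all targets can be dominated at once.

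\begin{lemma}\label{lem:cycle}
Let $Q=z_1\ldots z_m$ be a cycle component of residue three.
\begin{enumerate}[label=\textnormal{(\roman*)}]
\item If $m\ge7$, then no slot contains distinct vertices $p_1,p_3$ with
$p_1z_1,p_3z_3\in E(G)$.
\item If $m=3$, then no slot contains distinct vertices $p_1,p_2,p_3$ with
$p_iz_i\in E(G)$ for all $i$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Suppose otherwise, and apply Exchange I to $p_1$ and $z_1$. It takes
$z_m,z_1,z_2$. By Lemma~\ref{lem:degree}, the block is a claw. Let $c$ be
its center and $p_2$ its third leaf. By Lemma~\ref{lem:heavy}(ii), the path
$p_2cp_3z_3\ldots z_{m-1}$ lies on a cycle component of $R'$. Hence $p_2$ is
adjacent to $z_{m-1}$. The symmetric exchange at $p_3$ and $z_3$ shows that
$p_2$ is adjacent to $z_5$. Since $m\ge7$, these are two distinct vertices
outside $\{z_m,z_1,z_2\}$. This contradicts Lemma~\ref{lem:degree}.

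(ii) Suppose otherwise. The block is then a claw, with center $c$, say. For
$i\ne j$, let $R_{ij}$ be the graph induced by
$(V(R)\setminus V(Q))\cup\{p_i,c,p_j\}$. This is the remainder after
Exchange I at the third leaf, and $p_icp_j$ lies on a cycle component of it.
By (E3), the leaves are not pairwise adjacent, say $p_2p_3\notin E(G)$. The
cycle in $R_{23}$ then consists of $p_2cp_3$ and a path component $P$ of
$R$. Let $a$ be the end of $P$ adjacent to $p_3$. As $R_{23}$ has no
$4$-cycle, $|P|\ge2$. The cycle in $R_{12}$ also contains $P$, so $a$ is
adjacent to $p_1$. Thus $p_1cp_3a$ is a $4$-cycle in $R_{13}$, contrary to
(E1).
\end{proof}

\begin{proposition}\label{prop:targets}
Each target $z$ that is not secure can be given a neighbor $p_z$ in a slot,
in such a way that no slot contains two different vertices of the form
$p_z$.
\end{proposition}

\begin{proof}
Say that two targets \emph{conflict} if they receive different vertices of
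one slot. By Lemma~\ref{lem:heavy}(i), targets in different components never
conflict. So it is enough to treat a single cycle. Secure targets are
ignored below. By Lemma~\ref{lem:spare}, every other target has a neighbor
in a slot, and has neighbors in two slots if its degree in $G$ is at least
four.

For a cycle of length at least seven, choose $p_{z_2}$ first. If a choice for
$z_1$ or $z_3$ conflicts with it, then that target has degree at least four
by Lemma~\ref{lem:five}, and we use another slot for it. By
Lemma~\ref{lem:cycle}(i), the targets $z_1$ and $z_3$ do not conflict.

In a triangle, a target of degree three is in no conflict, by
Lemma~\ref{lem:five}. By Hall's theorem, the other targets can be given
different slots, unless there are three of them and they all have neighbors
in the same two slots. In that case Lemma~\ref{lem:cycle}(ii) shows that two
of them have a common neighbor in the first slot. The third uses the second
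slot.
\end{proof}

We select all the vertices $p_z$. The slots containing them are
\emph{fixed}, and the other slots are \emph{free}. A vertex of $R$ is
\emph{settled} if it is secure or adjacent to some $p_z$.

\begin{lemma}\label{lem:free}
Let $z$ be an unsettled spare vertex of a defective component $Q$. If
$r(Q)\le2$, then $z$ has neighbors in $d_G(z)-d_R(z)$ different free slots.
If $Q=v_1\ldots v_m$ is a path of residue three, then $z$ has neighbors in at
least two free slots when $z=v_1$, and in at least one when $z=v_m$.
\end{lemma}

\begin{proof}
Suppose that $z$ has a neighbor in a fixed slot. This neighbor is not the
selected vertex, so by Lemma~\ref{lem:heavy}(i) the slot was fixed for a
target in $Q$. In particular, $r(Q)=3$. If $Q$ is a path, there is at most
one such slot, and if $z=v_1$, then $d_G(z)\ge4$ by Lemma~\ref{lem:five}.
The statement now follows from Lemma~\ref{lem:spare}.
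\end{proof}

\section{The demand multigraph}\label{sec:demand}

\subsection{Demands and links}

All targets are settled, so cycles of residue three need no further
attention. To every other defective component $Q$ we assign one or two
disjoint subsets of $V(Q)$, called its \emph{demands}. A demand is
\emph{served} if one of its vertices is dominated by a selected vertex. We
identify a one-element demand with its vertex.

The multigraph $\Gamma$ has as its vertices the free slots and the demands
that contain no settled vertex. It has two kinds of edges. A \emph{slot
edge} joins a free slot $\sigma$ to a demand $w$. It is a copy of an edge
$pz$ of $G$ with $p\in\sigma$ and $z\in w$, and we say that it is \emph{at}
$p$ and \emph{at} $z$. A \emph{link} joins the two demands of a component.
In the following rules, slot edges are added only for demands that belong to
$\Gamma$, and links only when both demands do. Lemma~\ref{lem:free} shows
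that the required edges exist.

\begin{enumerate}[label=\textnormal{(D\arabic*)},leftmargin=3em]
\item \emph{$Q$ is a path of residue one.} Its only demand is the set of its
ends. The demand receives three slot edges, which are copies of three
different edges of $G$ chosen as in Lemma~\ref{lem:loop} below.
\item \emph{$Q$ is a cycle of residue one.} Its only demand consists of two
vertices at distance two on $Q$. It receives two copies of one edge at the
first vertex and one edge at the second.
\item \emph{$Q$ has residue two.} Its demands are two adjacent vertices,
namely the first two vertices if $Q$ is a path. If $|Q|=2$ and both vertices
have degree at least four in $G$, then each receives three edges to different
slots, and there is no link. Otherwise we call $Q$ and its demands
\emph{tight}. A tight demand receives two edges to different slots if
possible, and two copies of one edge otherwise. The two tight demands are
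joined by two links.
\item \emph{$Q=v_1\ldots v_m$ is a path of residue three.} Its demands are
$v_1$ and $v_m$. The demand $v_1$ receives two edges to different slots. If
possible, so does $v_m$, and we add one link. Otherwise $v_m$ receives one
slot edge, and we add two links.
\end{enumerate}

The residue of a demand is the residue of its component. Every demand has
degree at most four, and a demand of residue one has degree three. An edge
of $G$ is used twice only at a vertex of degree two in $R$. In particular,
an end of a path has at most one edge of $\Gamma$ to any slot. Any set that
consists of at most one vertex from each demand is spare.

Call a vertex $p$ of a slot \emph{looped} if $\Gamma$ has slot edges at $p$
to two different ends of one path of residue one.

\begin{lemma}\label{lem:loop}
The edges in \textnormal{(D1)} can be chosen so that no claw has two looped
leaves.
\end{lemma}

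\begin{proof}
For a single vertex, take any three edges. For a path with ends $u\ne v$,
take two edges from each end to free slots. We shall discard one of the four.
If they do not form a $4$-cycle, we can do this without creating a looped
vertex. If they form a $4$-cycle $upvp'$, we can decide which one of $p,p'$
is looped by this path. Let $\mathcal C$ be the family of these $4$-cycles.

Call a leaf \emph{critical} if it lies on a member of $\mathcal C$ and so
does another leaf of the same claw. If $p$ or $p'$ is not a critical leaf,
we loop such a vertex. Let $\mathcal C'$ consist of the other members of
$\mathcal C$.

A critical leaf lies on only one member of $\mathcal C$. Otherwise we could
apply Exchange II at this leaf with three ends of paths. By
Lemma~\ref{lem:spare}, another leaf would keep two neighbors in $R$, contrary
to Lemma~\ref{lem:degree}. Hence the cycles in $\mathcal C'$ are
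vertex-disjoint. Any $k$ of them meet at least $k$ claws, since otherwise
they could replace these claws, contrary to (E1). By Hall's theorem, we can
loop one leaf on each cycle of $\mathcal C'$ so that these leaves lie in
different claws. Two looped leaves of one claw would both be critical, and
so would both come from this last step. Thus no claw has two looped leaves.
\end{proof}

\subsection{A greedy reduction}

For an induced submultigraph $\Gamma'$ of $\Gamma$, put
\[
 \Phi(\Gamma')=(\text{number of demands in }\Gamma')-\tfrac14|E(\Gamma')|.
\]
A component with both demands in $\Gamma$ is incident with six edges if it
has residue two, and with five if it has residue three. A component with
exactly one demand in $\Gamma$ is incident with at least $4-r(Q)$ edges.
Hence
\begin{equation}\label{eq:phi}
 \Phi(\Gamma)\le\frac14\sum_Qr(Q).
\end{equation}

For a vertex $p$ of a slot $\sigma$, let $A_p$ be the set of demands that
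have a slot edge at $p$ in the current multigraph. Suppose that at most
$4|A_p|$ edges are incident with $\sigma$ or with a member of $A_p$. Then we
select $p$ and delete $\sigma$ and $A_p$. The deleted demands are served,
and $\Phi$ does not increase. We repeat this as long as possible and call
the result $\Gamma^*$.

From now on, edges and the sets $A_p$ refer to $\Gamma^*$. For $p\in\sigma$,
let $e_p$ be the number of edges from $\sigma$ to demands outside $A_p$. None
of these edges is at $p$. Since no further deletion is possible,
\[
 e_p>\sum_{w\in A_p}\bigl(4-d_{\Gamma^*}(w)\bigr)
     +(\text{number of links inside }A_p).
\]
This gives the following.

\begin{lemma}\label{lem:reduced}
For every vertex $p$ of a slot of $\Gamma^*$, we have $e_p\ge1$. If $A_p$
contains a demand of residue one, then $e_p\ge2$. If $A_p$ contains both
demands of a tight component, then $e_p\ge3$.
\end{lemma}

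\subsection{The edges of one slot}

\begin{proposition}\label{prop:slot}
Every slot $\sigma$ of $\Gamma^*$ has the following properties.
\begin{enumerate}[label=\textnormal{(\alph*)}]
\item Its degree is at most four.
\item If its degree is four, then at most two of its edges go to tight
demands.
\item It sends at most two edges to the demands of any one tight component.
If it sends two edges to some tight component, then it is not adjacent to a
demand of residue one.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $B$ be the block of $\sigma$. For $p\in\sigma$, let $N_p$ be the set of
vertices $z$ of $R$ such that a copy of $pz$ is an edge of $\Gamma^*$. These
sets are pairwise disjoint by Lemma~\ref{lem:spare}.

\medskip
\noindent\emph{Step 1: $|A_p|\le2$ for every $p\in\sigma$.}
Otherwise take three vertices of $N_p$ from different demands. Since
$e_p\ge1$, some $N_q$ with $q\ne p$ contains a vertex $z$ of a fourth demand.
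The four vertices form a spare set. Apply Exchange II with the first three.
By Lemma~\ref{lem:degree}, the block $B$ is a claw. Then $z$ and $B-p$ form
an additional tile, contrary to (E2).

\medskip
\noindent\emph{Step 2: some $N_p$ contains a vertex $x$ with $d_R(x)=2$.}
The component $Q$ of $x$ has residue one or two, and Lemma~\ref{lem:heavy}
applies to $x$. Call an edge of $\sigma$ \emph{inner} if it goes to a demand
of $Q$, and \emph{outer} otherwise. If there are outer edges at $\sigma-p$,
then $B$ is a claw, and all these edges go to ends of one path $P$ with
$r(P)>r(Q)$. In this situation we use the following observation.
\begin{itemize}
\item[$(*)$] If $r(P)=3$, or if the two leaves in $\sigma-p$ are adjacent to
the two ends of $P$, then $N_p\subseteq V(Q)\cup V(P)$.
\end{itemize}
Indeed, suppose that $b\in N_p$ lies outside $Q$ and $P$. The set $\{x,b\}$
is spare. After Exchange III with $x$ and $b$, the released leaves extend $P$
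to a path with one more tile, contrary to (E2).

\smallskip
\noindent\textbf{Case 1.} $r(Q)=1$.
Here $Q$ is a cycle. By Lemma~\ref{lem:reduced}, there are at least two outer
edges at $\sigma-p$. By Lemma~\ref{lem:degree}, each of the two leaves has at
most one neighbor in $R-N_R[x]$. So there are exactly two such edges, and
they join the two leaves to the two ends of $P$. Both ends of $P$ are
demands, and therefore $|P|=2$ or $r(P)=3$. If $|P|=2$, then $P$ is not
tight, by Lemma~\ref{lem:five}. By $(*)$, there is no other outer edge.

Suppose that there are three inner edges. Then the other vertex $y$ of the
demand of $Q$ also has a neighbor in $\sigma$. Since $y\notin N_R[x]$, this
neighbor is $p$. Replace $B$ by the $4$-cycle formed by $p$, $x$, $y$ and the
vertex between $x$ and $y$ on $Q$. We lose one tile in $Q$, but $B-p$ forms a
new tile with an end of $P$. This contradicts (E2) and (E3). Hence $\sigma$
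has degree at most four and no tight neighbor, and (a)--(c) hold.

\smallskip
\noindent\textbf{Case 2.} $r(Q)=2$.
Let $y$ be the other demand of $Q$. If there is an outer edge at $\sigma-p$,
then $r(P)=3$, and $(*)$ shows that all outer edges go to the ends of $P$.
Thus one of the following holds:
\begin{itemize}
\item[$(\alpha)$] all outer edges are at $p$;
\item[$(\beta)$] there are at most two outer edges, and they go to demands of
residue three.
\end{itemize}

Suppose first that $y\notin N_q$ for all $q\in\sigma-p$. Then $e_p$ counts
only outer edges. Since $e_p\ge1$, we are in case $(\beta)$, and $e_p\le2$.
By Lemma~\ref{lem:reduced}, $y\notin A_p$. So there are at most two inner
edges, and (a)--(c) hold.

Now suppose that $y\in N_q$ with $q\ne p$. By Lemma~\ref{lem:five}, both $x$
and $y$ have degree at least four in $G$. So each has its two edges in
different slots, and there are exactly two inner edges. In case $(\beta)$ we
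are done. In case $(\alpha)$ we have $e_p=1$. By Step~1, the set $A_p$
contains at most one demand $w$ besides $x$. By Lemma~\ref{lem:reduced}, its
residue is not one. If $w$ had two edges to $\sigma$, it would be a tight
vertex of degree two in $R$. Lemma~\ref{lem:heavy}(i), applied to $w$ and
$p$, would then give $r(Q)>2$. Hence there is at most one outer edge, and
again (a)--(c) hold.

\medskip
In the remaining steps, every vertex of every $N_p$ is an end of a path. The
degree of $\sigma$ is then $\sum_{p\in\sigma}|N_p|$.

\medskip
\noindent\emph{Step 3: $|N_p|\le2$ for every $p\in\sigma$.}
If $B$ is a $4$-cycle and $\sigma=\{p,q\}$, then $N_q\ne\varnothing$ because
$e_p\ge1$. Exchange III at $q$ and Lemma~\ref{lem:degree} give $|N_p|\le2$.

Let $B$ be a claw with leaves $p,q,q'$, and suppose that $|N_p|\ge3$.
Exchange II and Lemma~\ref{lem:degree} give $|N_q|,|N_{q'}|\le1$. By Step~1,
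the set $N_p$ contains both ends of a path $Q$ of residue one, and also a
vertex $b$ outside $Q$. Lemma~\ref{lem:reduced} gives $e_p\ge2$, so
$N_q=\{f\}$ and $N_{q'}=\{f'\}$, with $f,f'\notin V(Q)$. Let $a$ be an end
of $Q$. The set $\{a,b\}$ is spare, so Lemma~\ref{lem:toggle} applies. But
\eqref{eq:toggle} gives $r(Q')=0$, a contradiction.

\medskip
\noindent\emph{Step 4: proof of \textnormal{(a)}.}
If (a) fails, then $B$ is a claw with leaves $p,q,q'$ such that
$|N_p|=|N_q|=2$ and $N_{q'}\ne\varnothing$. Call $p$ \emph{good} if Exchange
III at $p$ with $N_p$ does not decrease $t$, and similarly for $q$. We claim
that if $p$ is good, then
\begin{enumerate}[label=\textnormal{(\roman*)}]
\item $q$ is looped, or $N_q$ is the vertex set of a component of order two;
\item $N_p$ is not the vertex set of a component of order two;
\item $N_p$ does not meet two different paths of residue one.
\end{enumerate}
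Apply Lemma~\ref{lem:toggle} with $f\in N_q$ and $f'\in N_{q'}$. The two
vertices of $N_q$ lie in one component of $R'$, so they are the two ends of
one path. By \eqref{eq:toggle}, this path does not have residue three. Both
of its ends lie in demands, and (i) follows. Statement (ii) holds because
each $Q-N_p$ is nonempty. By \eqref{eq:toggle}, a path of residue one that
meets $N_p$ in exactly one vertex must contain $f$ or $f'$. It cannot contain
$f$, so it contains $f'$, and (iii) follows. The same statements hold with
$p$ and $q$ interchanged.

By Lemma~\ref{lem:loop}, we may assume that $p$ is not looped. Then $N_p$ is
spare, so $p$ is good. Now $q$ is not good, since otherwise (i) for $q$ would
contradict (ii) for $p$. Hence $N_q$ is not spare, and $q$ is looped. By (ii)
and (iii), the residues of the paths meeting $N_p$ add up to at least three.
Exchange III at $q$ destroys one tile by taking $N_q$. However, it releases
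$p$, which creates a new tile with the paths meeting $N_p$. So $q$ is good
after all. This contradiction proves (a).

\medskip
\noindent\emph{Step 5: proof of \textnormal{(b)} and \textnormal{(c)}.}
Suppose that $\sigma$ sends two edges to one tight component. Then both
demands of the component are ends, so it has order two. Since it is tight,
Lemma~\ref{lem:five} shows that both of its vertices lie in the same $N_p$.
By Lemma~\ref{lem:reduced}, $e_p\ge3$, contrary to (a). Thus $\sigma$ sends
at most one edge to each tight component, and (c) holds.

Suppose that (b) fails. Then the sets $N_p$ contain four vertices in all.
They lie in four different components, at least three of which have residue
two. In particular, they form a spare set. Assume first that
$|N_p|=|N_q|=2$. Exchange III at $p$ releases $q$, which joins two paths
whose residues add up to at least three. This creates a new tile, contrary to
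(E2). Otherwise $B$ is a claw and the three sets have sizes $2,1,1$. Apply
Lemma~\ref{lem:toggle}. The quantities in (E1)--(E4) are unchanged. The
residues of the four components change by one, and all other nonzero residues
are preserved. At least three components cease to have residue two, and at
most one acquires it. This contradicts (E5).
\end{proof}

\section{A large matching and the main proof}\label{sec:final}

\subsection{Odd sets}

\begin{proposition}\label{prop:matching}
The multigraph $\Gamma^*$ has a matching with at least $|E(\Gamma^*)|/4$
edges.
\end{proposition}

\begin{proof}
By Proposition~\ref{prop:slot}(a), the maximum degree is at most four. Let
$S$ be an odd set of vertices, let $d_S$ denote the degree in $\Gamma^*[S]$,
and put
\[
 \varepsilon=\sum_{v\in S}\bigl(4-d_S(v)\bigr)=4|S|-2|E(\Gamma^*[S])|.
\]
By Lemma~\ref{lem:edmonds}, it is enough to prove that $\varepsilon\ge4$.
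Since $\varepsilon$ is even, suppose that $\varepsilon\le2$.

Divide the demands in $S$ into \emph{groups}: two linked demands of $S$ form
a group, and every other demand forms a group by itself. Call a group
\emph{loose} unless it consists of two tight demands. Let $j$ be the number
of edges from a group to the slots in $S$. The contribution of the group to
$\varepsilon$ is as follows:
\[
\begin{array}{l|c|c}
 \text{group}&\text{contribution}&\text{range}\\
\hline
 \text{two tight demands}&4-j&j\le4\\
 \text{one demand}&4-j&j\le3\\
 \text{two demands of residue three, two links}&4-j&j\le3\\
 \text{two demands of residue three, one link}&6-j&j\le4
\end{array}
\]
Thus every loose group contributes at least one. Let $S$ contain $h$ slots
and $k$ tight pairs. Call a slot \emph{full} if $d_S=4$ there. By
Proposition~\ref{prop:slot}(b), a full slot sends at least two edges to loose
groups.

\smallskip
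\noindent\textbf{Case 1.} There is no loose group.
No slot is full, so $h\le2$. Since $|S|$ is odd, $h=1$. If $k=0$, then
$\varepsilon=4$. Otherwise the slot contributes at least one, and a tight
pair contributes at least two by Proposition~\ref{prop:slot}(c). Both are
impossible.

\smallskip
\noindent\textbf{Case 2.} There are two loose groups.
Each has $j=3$, and all other contributions vanish. Counting slot edges gives
$6+4k=4h$, which is impossible.

\smallskip
\noindent\textbf{Case 3.} There is one loose group $L$, and it contributes
two.
All other contributions vanish, so $j+4k=4h$. Hence $j=4$, and $L$ is a pair
with one link. Every slot is full and so receives at least two edges from
$L$. By (D4), it receives at most two. Therefore $h=2$, and $|S|=4+2k$ is
even, a contradiction.

\smallskip
\noindent\textbf{Case 4.} There is one loose group $L$, and it contributes
one.
Then $j=3$, and exactly one slot or tight pair contributes one more. Counting
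slot edges modulo four shows that it is a slot, and that $3+4k=4h-1$. Thus
$h=k+1$, and there are $k$ full slots. Since $j=3$, we have $k\le1$. Also
$|S|=|L|+3k+1$ is odd.

If $k=0$, then $|L|=2$ and all three edges of $L$ go to one slot. This
contradicts (D4). If $k=1$, then $L$ is a single demand with three slot
edges, at least two of which go to the full slot. By (D1)--(D4), it has
residue one. The tight pair sends four edges to the two slots, and at most
two to each. So it sends two edges to the full slot. This contradicts
Proposition~\ref{prop:slot}(c).
\end{proof}

\subsection{Proof of the main theorem}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We have already selected a vertex in each fixed slot and in each slot deleted
during the reduction. Let $M$ be a matching of $\Gamma^*$ as in
Proposition~\ref{prop:matching}. For every slot edge of $M$, select the slot
vertex at which it lies. In each remaining slot select any vertex, and select
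all claw centers. We obtain $|\BB|$ edges of $G$, one in each block. They
dominate all blocks and all targets. They also serve every demand outside
$\Gamma^*$ and every demand that $M$ matches to a slot.

Call a component \emph{bad} if it has an unserved demand. For a component
$Q$, let $\beta(Q)$ be the number of its demands in $\Gamma^*$ minus the
number of edges of $M$ incident with them. Then $\beta(Q)\ge0$. If $Q$ is
bad, then one of its demands in $\Gamma^*$ is unmatched or is matched by a
link, so $\beta(Q)\ge1$. By \eqref{eq:phi}, the number of bad components is
at most
\[
 \sum_Q\beta(Q)
 =(\text{number of demands in }\Gamma^*)-|M|
 \le\Phi(\Gamma^*)\le\Phi(\Gamma)\le\frac14\sum_Qr(Q).
\]

Suppose that $Q$ is not bad. Delete its targets and one dominated vertex
from each of its demands. What remains is empty, or is a path or cycle of
order $4\lfloor|Q|/4\rfloor$. We partition it into tiles and dominate each
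tile by its middle edge. If $Q$ is bad, take $\lfloor|Q|/4\rfloor$ disjoint
tiles that leave at most three consecutive vertices. One more edge of $G$
dominates those vertices.

By \eqref{eq:order}, the graph $G$ is dominated by at most
\[
 |\BB|+t(R)+\frac14\sum_Qr(Q)=\frac n4
\]
edges. The number of edges is an integer, so Lemma~\ref{lem:edges} gives
$\gpr(G)\le2\lfloor n/4\rfloor$.
\end{proof}

\end{document}
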